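\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{openproblem}[equation]{Open problem}

\title[The $C_p$ conjecture for rough singular integrals]{Muckenhoupt's $C_p$ conjecture for rough homogeneous singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

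\begin{abstract}
We study the Coifman--Fefferman inequality
\[
\|T_\Omega f\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}
\]
for rough homogeneous singular integrals with $\Omega\in L^\infty$. Canto, Li, Roncal and Tapiola proved it for $w\in C_q$ with $q>\max\{1,p\}$. For $1<p<\infty$ we prove it for every $w\in C_p$, which is the largest possible class, with a constant that is quadratic in the $C_p$ characteristic. We also obtain a quadratic bound for $0<p\le1<q$. For Calder\'on--Zygmund operators, where the sufficiency of $C_p$ is a recent theorem of Lerner and Ombrosi, our argument gives the sharp linear bound.

We complement these estimates with counterexamples. The range of $(p,q)$ cannot be enlarged, and at $q=p$ the boundedness of $\Omega$ is necessary. In particular, the endpoint estimate is not a consequence of the known sparse form bounds alone.
\end{abstract}

\maketitle

\section{Introduction}

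A basic question about a singular integral $T$ is to decide for which weights $w$ it is controlled by the Hardy--Littlewood maximal operator $M$, in the sense that
\begin{equation}\label{CF}
\|Tf\|_{L^p(w)}\le C\|Mf\|_{L^p(w)}.
\end{equation}
For Calder\'on--Zygmund operators, $w\in A_\infty$ is enough by the theorem of Coifman and Fefferman \cite{CF}. Muckenhoupt \cite{Mu} introduced the larger class $C_p$ of weights for which there are $C,\eps>0$ with
\begin{equation}\label{Cp}
w(E)\le C\Big(\frac{|E|}{|Q|}\Big)^{\eps}\int_{\R^n}(M1_Q)^pw
\end{equation}
whenever $E$ is a measurable subset of a cube $Q$. For $1<p<\infty$ and the Hilbert transform, he proved that \eqref{CF} forces $w\in C_p$, and he conjectured the converse. Sawyer \cite{Sa} proved necessity for the system of Riesz transforms, and sufficiency of $C_q$ for $q>p$; see \cite{CLPR} for $0<p\le1<q$. The gap between the two conditions is real \cite{KM}. Canto \cite{Ca} defined a characteristic $[w]_{C_q}$ and obtained Sawyer's inequality with a constant of order $(1+[w]_{C_q})\log(e+[w]_{C_q})$, and Lerner \cite{Le20} characterized the weak type version of \eqref{CF}. Very recently, Lerner and Ombrosi \cite{LO} proved Muckenhoupt's conjecture. They showed that sparse operators, and hence Calder\'on--Zygmund operators, satisfy \eqref{CF} for all $w\in C_p$, $1<p<\infty$.

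This paper is about the rough homogeneous singular integrals and their maximal truncations,
\[
T_\Omega f(x)=\text{p.v.}\int_{\R^n}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy,\qquad
T^*_\Omega f(x)=\sup_{\rho>0}\Big|\int_{|y|>\rho}\frac{\Omega(y/|y|)}{|y|^n}f(x-y)\,dy\Big|,
\]
where $\Omega\in L^\infty(\Sb^{n-1})$ has mean zero. The theorem of \cite{LO} does not cover them: by an example of Honz\'ik \cite{Ho} they do not obey the linear $A_2$ bound, so they are not uniformly dominated by sparse operators. Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR} proved \eqref{CF} for $T_\Omega$ and $w\in A_\infty$, with a constant of order $[w]_{A_\infty}^2$ when $p\ge1$. Canto, Li, Roncal and Tapiola \cite{CLRT} extended the inequality to $w\in C_q$, $q>\max\{1,p\}$. Their constant is of order
\[
(1+[w]_{C_q})^3\log(e+[w]_{C_q})\ \ \text{if } p>1,\qquad
(1+[w]_{C_q})^{1+\frac2p}\log^{\frac1p}(e+[w]_{C_q})\ \ \text{if } p\le1,
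\]
and it blows up as $q\to p$.

Our first aim is to reach $q=p$ and to lower both of these constants. Throughout, $f$ belongs to the space $L^\infty_c$ of bounded functions with compact support.

\begin{theorem}\label{thm:main}
Let $\Omega\in L^\infty(\Sb^{n-1})$ have mean zero.
\begin{enumerate}
\item[I)] If $1<p<\infty$ and $w\in C_p$, then
\[
\|T_\Omega f\|_{L^p(w)}\le C_{n,p}\,(1+[w]_{C_p})^2\,\|\Omega\|_{L^\infty}\|Mf\|_{L^p(w)}.
\]
\item[II)] If $0<p\le1<q<\infty$ and $w\in C_q$, then
\[
\|T_\Omega f\|_{L^p(w)}\le C_{n,p,q}\,(1+[w]_{C_q})^2\,\|\Omega\|_{L^\infty}\|Mf\|_{L^p(w)}.
\]
\end{enumerate}
Both estimates also hold for $T_\Omega^*$.
\end{theorem}

By truncation and Fatou's lemma, the estimates extend to all $f\in L^2$. Since $[w]_{C_p}\le[w]_{C_q}$ for $p<q$, the theorem contains the main theorem of \cite{CLRT}. Since the Riesz transforms are among the operators $T_\Omega$, part I) and Sawyer's necessity theorem give the rough form of Muckenhoupt's conjecture: \emph{for $1<p<\infty$, a weight satisfies \eqref{CF} for all these $T_\Omega$ if and only if it belongs to $C_p$.}

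We use only two properties of the operators. Let $T$ be a sublinear operator from $L^\infty_c$ to the non-negative measurable functions; a linear operator is replaced by its absolute value. For $A>0$ and $1\le s\le2$, the properties are the size estimate
\begin{equation}\label{size}
Tf(x)\le A\,\frac{\|f\|_{L^1}}{\dist(x,\supp f)^n}\qquad\text{for a.e. }x\notin\supp f,
\end{equation}
and the sparse form bound
\begin{equation}\label{form}
\int_{\R^n}Tf\cdot g\le A\sup_{\Sc}\sum_{Q\in\Sc}\langle|f|\rangle_Q\langle g\rangle_{s,Q}|Q|,\qquad 0\le g\in L^\infty_c.
\end{equation}
Here $\Sc$ runs over the $\eta$-sparse collections, for a fixed small $\eta=\eta(n)$ (see Section \ref{sec:not}). For $T_\Omega$ and $T_\Omega^*$, \eqref{size} is obvious, and \eqref{form} is the following result.

\begin{theorem}[{\cite[Theorem A]{CCDO}, \cite[Theorem 1.1]{Wu}}]\label{thm:known}
Let $\Omega\in L^\infty(\Sb^{n-1})$ have mean zero and let $1<s\le2$. Then $T_\Omega$ and $T^*_\Omega$ satisfy \eqref{form} with $A=C_ns'\|\Omega\|_{L^\infty}$.
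\end{theorem}

The case of $T_\Omega$ is due to Conde-Alonso, Culiuc, Di Plinio and Ou. The case of $T_\Omega^*$ is taken from a recent preprint of Wu, and we need it only for the last sentence of Theorem \ref{thm:main}. We deduce Theorem \ref{thm:main} from a general statement.

\begin{theorem}\label{thm:general}
Suppose that either
\[
\text{\rm I)}\ \ 1<p=q<\infty\qquad\text{or}\qquad\text{\rm II)}\ \ 0<p\le1<q<\infty.
\]
There is $\kappa=\kappa(n,q)\ge2$ with the following property. If $w\in C_q$ and $T$ satisfies \eqref{size} and \eqref{form} for some $s$ with $s'\ge\kappa(1+[w]_{C_q})$, then
\[
\|Tf\|_{L^p(w)}\le C_{n,p,q}\,A\,(1+[w]_{C_q})\|Mf\|_{L^p(w)}.
\]
\end{theorem}

Calder\'on--Zygmund operators satisfy \eqref{size}, and \eqref{form} with $s=1$ (see e.g.\ \cite{Le16}). Hence we can remove the logarithm from Canto's estimate and give the theorem of Lerner and Ombrosi its sharp quantitative form.

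\begin{corollary}\label{cor:CZ}
Let $p,q$ be as in Theorem \ref{thm:general}, let $w\in C_q$ and let $T$ be a Calder\'on--Zygmund operator. Then $\|Tf\|_{L^p(w)}\le C_{T,p,q}(1+[w]_{C_q})\|Mf\|_{L^p(w)}$.
\end{corollary}

Our second aim is to show that the hypotheses of Theorem \ref{thm:main} cannot be weakened. For $0<q\le1$ we define $C_q$ by \eqref{Cp} as well.

\begin{theorem}\label{thm:optimal}
The following statements hold.
\begin{enumerate}
\item[a)] Let $0<p,q<\infty$. Inequality \eqref{CF} holds for all $w\in C_q$ and all $T_\Omega$ with bounded $\Omega$ of mean zero if and only if $q\ge p$ and $q>1$.
\item[b)] Let $1<p<\infty$ and let $\Omega\in L^1(\Sb^{n-1})$ have mean zero. Then $T_\Omega$ satisfies \eqref{CF} for all $w\in C_p$ if and only if $\Omega\in L^\infty$.
\end{enumerate}
\end{theorem}

We also show that the power $2$ is optimal among operators that satisfy \eqref{size} and \eqref{form} with $A\approx s'$. We do not determine the optimal power for $T_\Omega$ itself. It lies between $1$ and $2$, and the conjecture of \cite{LPRR} that it is $1$ for $A_\infty$ weights is not settled here.

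Part b) explains why the method of \cite{CLRT} has to stop short of $q=p$. An unbounded $\Omega$ that lies in $L^u$ for all $u<\infty$ still gives \eqref{form} for every $s>1$ \cite[Theorem A]{CCDO}, and yet the endpoint inequality fails for it. A related obstruction for sparse sums appears in \cite[Appendix A]{LO}. What \eqref{form} forgets is the size of the kernel. If most of the mass of $f$ in a cube sits in one small subcube, then that mass has a \emph{bounded} effect away from the subcube. We use this to prove a pointwise domination in which the unbounded terms see only the remaining mass (Theorem \ref{thm:dom}). The remaining masses satisfy an $\ell^p$ packing condition, and this condition allows us to sum the tails in \eqref{Cp} at $q=p$ (Proposition \ref{prop:core}). The logarithm is removed by a localization of the tails (Lemma \ref{lem:local}).

Several ingredients have earlier sources. The use of Marcinkiewicz integrals for $C_p$ weights goes back to Sawyer \cite{Sa}. Setting aside the cubes on which the maximal averages of $f$ grow quickly, telescoping, and closing the endpoint estimate by absorption are all features of the proof in \cite{LO}. We do not use the theorem of \cite{LO}, since we need general coefficients and explicit constants. Our stopping time arguments follow the scheme of Lerner \cite{Le16,Le19}, and the randomization in Lemma \ref{lem:weak} is a variant of that of Laukkarinen and Lorist \cite[Section 2]{LL}.

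Section \ref{sec:not} fixes the notation. Section \ref{sec:marc} contains the weighted estimates and Section \ref{sec:dom} the pointwise domination. The two parts of Theorems \ref{thm:main} and \ref{thm:general} are proved in Sections \ref{sec:I} and \ref{sec:II}, and the counterexamples are in Section \ref{sec:ex}.

\section{Notation and definitions}\label{sec:not}

We adopt the following conventions.
\begin{enumerate}
\item[$\bullet$] We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n,p,q$, and $a\approx b$ if $a\lesssim b\lesssim a$. The conjugate exponent of $s$ is $s'$.
\item[$\bullet$] Cubes have sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $\lambda Q$ is the concentric dilate. Distances to and between sets are taken in the $\ell^\infty$ norm.
\item[$\bullet$] We write $w(E)=\int_Ew$, $\langle h\rangle_Q=|Q|^{-1}\int_Qh$ and $\langle h\rangle_{t,Q}=\langle|h|^t\rangle_Q^{1/t}$, with the usual meaning for $t=\infty$. The maximal function is $Mh(x)=\sup_{Q\ni x}\langle|h|\rangle_Q$.
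\item[$\bullet$] A collection $\Sc$ of cubes is \emph{$\eta$-sparse} if there are disjoint sets $E_Q\subset Q$, $Q\in\Sc$, with $|E_Q|\ge\eta|Q|$. \emph{Sparse} means $\frac12$-sparse.
\end{enumerate}
We often use the elementary estimates
\begin{equation}\label{M1}
M1_Q(x)\approx\frac{|Q|}{(\ell(Q)+\dist(x,Q))^n},\qquad M1_P\lesssim\frac{|P|}{|Q|}M1_Q\ \text{ outside $2Q$ if }P\subset Q.
\end{equation}

\subsection{Standing assumptions and dyadic cubes}
Until the end of Section \ref{sec:II}, the exponents $p,q$ are as in Theorem \ref{thm:general}, $w\in C_q$, and $f\in L_c^\infty$ is fixed. We may assume that $f\ne0$ and that
\[
\Ic:=\int_{\R^n}(Mf)^pw<\infty.
\]
Choose a cube $P_0$ with $\supp f\subset\frac13P_0$ and a dyadic lattice $\Ds$ containing $P_0$. Let $\Ds_0=\{P\in\Ds:P\subset P_0\}$, and put
\[
\mu(E)=\int_E|f|,\qquad d_P=\langle|f|\rangle_{3P},\qquad O_k=\{Mf>2^k\}.
\]
For $x\notin P_0$ and $\rho(x)=\dist(x,\frac13P_0)$ we have
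\begin{equation}\label{outside}
\rho(x)\ge\tfrac13\ell(P_0),\qquad \|f\|_{L^1}\,\rho(x)^{-n}\lesssim Mf(x).
\end{equation}

By the three lattice theorem \cite[Theorem 3.1]{LN}, the family $\{3P:P\in\Ds\}$ is a union of $3^n$ dyadic lattices. Accordingly we split $\Ds$ into $3^n$ \emph{colours}. Triples of cubes of the same colour belong to one lattice, so they are nested or disjoint.

We shall twice use the following \emph{stopping construction}. Let $P\in\Ds_0$ and $E\subset P$ with $|E|\le2^{-n-2}|P|$. The maximal dyadic cubes $P_i\subset P$ with $|E\cap P_i|>2^{-n-1}|P_i|$ are disjoint and cover almost all of $E$. Moreover $\sum_i|P_i|\le\frac12|P|$, and no $P_i$ is contained in $E$. If we start from $P_0$ and repeat this in every selected cube, with a new set $E$ each time, then $P_0$ and the selected cubes form a sparse collection. Almost every point lies in only finitely many of them.

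\subsection{$C_q$ weights and their tails}
The \emph{tail} of a cube $Q$ and the characteristic of \cite{Ca} are
\[
\tau(Q)=\int_{\R^n}(M1_Q)^qw,\qquad [w]_{C_q}=\sup_Q\frac1{\tau(Q)}\int_QM(w1_Q),
\]
with $[w]_{C_q}=0$ if the tails are infinite. In our situation they are finite, because $\Ic<\infty$ and $p\le q$. Clearly $w(Q)\le\tau(Q)\approx\tau(3Q)$. We abbreviate $W=1+[w]_{C_q}$.

\begin{theorem}[{\cite[Section 2]{Ca}}]
Let $1<q<\infty$ and $w\in C_q$. Then $[w]_{C_q}<\infty$, and there are $B,C\ge1$, depending only on $n$ and $q$, such that $\langle w\rangle_{1+\delta,Q}\le C\tau(Q)/|Q|$ for $\delta=1/(BW)$ and all cubes $Q$.
\end{theorem}

We set $r=(1+\delta)'=1+BW$, so that $2\le r\approx W$. By H\"older's inequality,
\begin{equation}\label{RH}
\int_Qhw\lesssim\langle h\rangle_{r,Q}\,\tau(Q)\qquad\text{for all }h\ge0.
\end{equation}
We shall prove Theorem \ref{thm:general} with $\kappa=4qB$. Its hypothesis then gives $s'\ge2qr$.

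\section{Marcinkiewicz integrals at the endpoint}\label{sec:marc}

We begin with two estimates inside a single cube. The first is known \cite[Section 3]{CLRT}, and we include a short proof.

\begin{lemma}\label{lem:overlap}
Let $\Sc$ be a sparse collection of subcubes of a cube $Q$ and let $2\le t<\infty$. Then
\[
\Big\|\sum_{P\in\Sc}(M1_P)^q\Big\|_{L^t}\lesssim t\,|Q|^{1/t}\qquad\text{and}\qquad\sum_{P\in\Sc}\tau(P)\lesssim W\tau(Q).
\]
\end{lemma}

\begin{proof}
Let $g\ge0$. Since $q>1$, \eqref{M1} gives $\int(M1_P)^qg\lesssim|P|\inf_PMg\lesssim\int_{E_P}Mg$. The sum over $P$ is therefore $\lesssim\int_QMg\lesssim t|Q|^{1/t}\|g\|_{L^{t'}}$, and the first claim follows by duality. By this claim and \eqref{RH}, the integral of $\sum_P(M1_P)^qw$ over $2Q$ is $\lesssim r\tau(Q)$. Outside $2Q$ we have $\sum_P(M1_P)^q\lesssim(M1_Q)^q$, by \eqref{M1} and $\sum_P|P|^q\le2|Q|^q$.
\end{proof}

In the second estimate, the factor $W$ multiplies only the local mass $w(Q)$.

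\begin{lemma}\label{lem:local}
Let $Q$ be a cube and let $\Sc\subset\Ds$ be sparse, with $3P\subset Q$ for all $P\in\Sc$. Then, for $0<\eps<1$,
\[
\sum_{P\in\Sc}w(P)\lesssim\Big(W+\log\frac1\eps\Big)w(Q)+\eps\,\tau(Q).
\]
\end{lemma}

\begin{proof}
Let $\Rc$ consist of the maximal cubes $R\in\Ds$ with $3R\subset Q$. They are disjoint, and each $P\in\Sc$ lies in one of them. Since $\dist(x,Q^c)\approx\ell(R)$ for $x\in2R$, we have $\sum_{R\in\Rc}1_{2R}\lesssim1_Q$.

Let $m\ge1$ be an integer and divide $R\in\Rc$ into $2^{mn}$ congruent cubes $R'$. By \eqref{M1} and the convergence of $\sum_{z\in\Z^n}(1+|z|)^{-nq}$,
\[
\sum_{R'}(M1_{R'})^q\lesssim1_{2R}+2^{-mn(q-1)}(M1_R)^q.
\]
A dyadic subcube of $R$ either lies in some $R'$ or belongs to one of the first $m$ generations in $R$. Applying Lemma \ref{lem:overlap} in each $R'$, we get
\[
\sum_{P\in\Sc,\,P\subset R}w(P)\lesssim m\,w(R)+W\sum_{R'}\tau(R')\lesssim(m+W)\,w(2R)+W2^{-mn(q-1)}\tau(R).
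\]
We sum over $R$ and apply Lemma \ref{lem:overlap} to $\Rc$. This gives the bound $(m+W)w(Q)+W^22^{-mn(q-1)}\tau(Q)$. Finally, choose $m\lesssim W+\log\frac1\eps$ with $W^22^{-mn(q-1)}\le\eps$.
\end{proof}

\subsection{A packing condition}
Let $\Sc\subset\Ds_0$. We call a sequence $(c_P)_{P\in\Sc}$ of non-negative numbers \emph{admissible} if
\begin{equation}\label{pack}
\sum_{P\in\Sc,\ 3P\subset U}c_P^p\,|P|^q\le K\,\mu(U)^p\,|U|^{q-p}
\end{equation}
for all bounded measurable sets $U$. Here $K=K(n,p,q)$ is fixed, and large enough for Lemma \ref{lem:pack} below. Taking $U=3P$ shows that $c_P\lesssim d_P$.

If $p=q$, the averages $d_P$ need not be admissible, because a long chain of cubes can carry the same mass. We describe two ways of avoiding such chains.

\emph{Reduced averages.} Divide $3P$ into $2^{8n}$ congruent cubes, and let $B_P$ be one with the largest $\mu$-measure. We define
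\[
\widetilde d_P=\frac{\mu(3P\setminus B_P)}{|3P|}\le d_P.
\]
Note that $|3B_P|=(9/256)^n|P|\le2^{-n-3}|P|$.

\emph{Ranks.} Let $\Sc\subset\Ds_0$ consist of cubes of one colour with $d_P>0$. For $P\in\Sc$ put $\omega_P=\max\{d_R:R\in\Sc,\ 3R\supset3P\}$. We partition $\Sc$ into the classes
\[
\Sc_{k,j}=\{P\in\Sc:\ 2^k<d_P\le2^{k+1},\ \ 2^{k+j}<\omega_P\le2^{k+j+1}\},\qquad k\in\Z,\ j\ge0.
\]
The \emph{rank} of $P\in\Sc_{k,j}$ is the number of $R\in\Sc_{k,j}$ with $3R\supsetneq3P$. Cubes of the same class and rank have disjoint triples, and $Mf\ge\omega_P$ on $3P$. Hence
\begin{equation}\label{rank}
\sum_{P\in\Sc_{k,j}\text{ of rank }i}1_{3P}\le1_{O_{k+j}}\qquad\text{for every }i\ge0.
\end{equation}
Let $\Sc_j$ be the set of cubes of rank at least $2$ in $\bigcup_k\Sc_{k,j}$.

\begin{lemma}\label{lem:pack}
The following sequences are admissible:
\begin{enumerate}
\item[i)] $(d_P)_{P\in\Ds_0}$, if $p<q$;
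\item[ii)] $(\widetilde d_P)_{P\in\Ds_0}$;
\item[iii)] $(d_P)_{P\in\Sc_j}$, for every $\Sc$ as above and every $j\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Consider the cubes with $3P\subset U$ and a fixed volume $v$, so that $v\le|U|$. They satisfy $\sum\mu(3P)\le3^n\mu(U)$ and $\sum|P|\le|U|$. By H\"older's inequality, their contribution to \eqref{pack} is at most
\[
\Big(\sum\mu(3P)^q\Big)^{p/q}\Big(\sum|P|^q\Big)^{1-p/q}\lesssim\mu(U)^p\big(v^{q-1}|U|\big)^{1-p/q}.
\]
Summing the geometric series in $v$ proves i). In the other two parts we may therefore assume that $p=q>1$.

ii) For a cube $Q$, let $\Delta(Q)=\mu(Q)^p-\sum_{Q'}\mu(Q')^p\ge0$, where $Q'$ runs over the eighth dyadic generation in $Q$. If $Q=3P$ and $\mu(Q\setminus B_P)=\theta\mu(Q)$ with $0\le\theta\le1$, then $\sum_{Q'}\mu(Q')^p\le\mu(B_P)^{p-1}\mu(Q)$. Thus
\[
\Delta(3P)\ge\big(1-(1-\theta)^{p-1}\big)\mu(Q)^p\gtrsim\theta\,\mu(Q)^p\ge\widetilde d_P^{\,p}|P|^p.
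\]
The sum of $\Delta$ over all dyadic subcubes of a cube $Q$ telescopes, and it is at most $8\mu(Q)^p$. For each colour, apply this to the maximal triples $Q=3P\subset U$ with $P\in\Ds_0$. These are disjoint, so the sum of their $\mu(Q)^p$ is at most $\mu(U)^p$.

iii) For each $k$, consider the cubes $P\in\Sc_j\cap\Sc_{k,j}$ with $3P\subset U$, and select those whose triples are maximal. Let $\Rc$ be the set of all selected cubes, for all $k$. The averages are comparable within a class, and $\sum_{P\in\Ds,\,3P\subset3R}|P|^p\lesssim|R|^p$. Hence the left side of \eqref{pack} is $\lesssim\sum_{R\in\Rc}\mu(3R)^p$. We claim that
\begin{equation}\label{halving}
\mu(3R)\le\tfrac12\mu(3R')\qquad\text{if }R,R'\in\Rc\text{ and }3R\subsetneq3R'.
\end{equation}
Let $R\in\Sc_{k,j}$ and $R'\in\Sc_{k',j}$. Maximality gives $k\ne k'$, and then $\omega_R\ge\omega_{R'}$ gives $k>k'$. As $R$ has rank at least $2$, there is $R^*\in\Sc_{k,j}$ with $3R^*\supset3R$ and $|R^*|\ge4|R|$. In particular $\mu(3R^*)\ge2\mu(3R)$. Since $\omega_{R^*}>2^{k+j}\ge\omega_{R'}$, the inclusion $3R'\subset3R^*$ is impossible. Therefore $3R^*\subset3R'$, and \eqref{halving} follows.

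Consider now the triples of cubes of $\Rc$ that are strictly contained in exactly $i$ others. They are disjoint, and each has mass at most $2^{-i}\mu(U)$ by \eqref{halving}. So
\[
\sum_{R\in\Rc}\mu(3R)^p\le\sum_{i\ge0}\big(2^{-i}\mu(U)\big)^{p-1}\mu(U)\lesssim\mu(U)^p.\qedhere
\]
\end{proof}

\subsection{Summing the tails}
The Marcinkiewicz integral of an admissible sequence satisfies a sparse bound of its own.

\begin{lemma}\label{lem:marc}
Let $\Sc\subset\Ds_0$ be sparse and let $(c_P)_{P\in\Sc}$ be admissible. There is a sparse $\Sc^*\subset\Ds_0$ such that, almost everywhere,
\[
G:=\sum_{P\in\Sc}c_P^p(M1_P)^q\lesssim(Mf)^p+\sum_{R\in\Sc^*}d_R^p1_R.
\]
\end{lemma}

\begin{proof}
Let first $x\notin P_0$. If $c_P\ne0$, then $3P$ meets $\frac13P_0$, so $\rho(x)\le\dist(x,P)+2\ell(P)$. By \eqref{M1}, \eqref{pack} with $U=3P_0$, and \eqref{outside},
\[
G(x)\lesssim\rho(x)^{-nq}\|f\|_{L^1}^p|P_0|^{q-p}\lesssim Mf(x)^p.
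\]

For $R\in\Ds_0$, let $G_R$ be the part of the sum $G$ in which $3P\subset3R$. Thus $G_{P_0}=G$. We claim that
\begin{equation}\label{weakG}
|\{G_R>C_0d_R^p\}|\le2^{-n-2}|R|
\end{equation}
for some $C_0=C_0(n,p,q)$. If $d_R=0$, then $G_R=0$. Otherwise let $\lambda=C_nd_R$, with $C_n$ so large that $O=\{M(f1_{3R})>\lambda\}$ has measure at most $2^{-n-3}|R|$.

The terms of $G_R$ with $3P\not\subset O$ have $c_P\lesssim d_P\le\lambda$. By sparseness, their sum has integral $\lesssim\lambda^p\sum|P|\lesssim\lambda^p|R|$. In every other term, $P$ lies in a maximal cube $V\in\Ds$ with $3V\subset O$. These cubes are disjoint, and $\mu(3V\cap3R)\lesssim\lambda|V|$ by maximality. We use \eqref{M1}, and \eqref{pack} with $U=3V\cap3R$, to see that outside $O$
\[
\sum_{P\subset V,\ 3P\subset3R}c_P^p(M1_P)^q\lesssim\frac{(M1_V)^q}{|V|^q}\sum_{3P\subset3V\cap3R}c_P^p|P|^q\lesssim\lambda^p(M1_V)^q.
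\]
The sum of the right side over $V$ has integral $\lesssim\lambda^p|O|$. Altogether $\int_{O^c}G_R\lesssim d_R^p|R|$, and Chebyshev's inequality gives \eqref{weakG}.

Apply the stopping construction to $E=R\cap\{G_R>C_0d_R^p\}$, and let $R_i$ be the selected cubes. If $3P\not\subset3R_i$, then $\ell(R_i)\le\dist(x,P)+2\ell(P)$ for all $x\in R_i$. By \eqref{M1}, the values of $M1_P$ on $R_i$ are then comparable to each other. Comparing with a point of $R_i\setminus E$, we find that the terms of $G_R$ that do not occur in $G_{R_i}$ add up to at most $Cd_R^p$ on $R_i$. Hence
\[
G_R1_R\le Cd_R^p1_R+\sum_iG_{R_i}1_{R_i}\qquad\text{a.e.}
\]
Iterating this from $R=P_0$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:core}
If $\Sc\subset\Ds_0$ is sparse and $(c_P)_{P\in\Sc}$ is admissible, then
\[
\sum_{P\in\Sc}c_P^p\,\tau(P)\lesssim W\,\Ic.
\]
\end{proposition}

\begin{proof}
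Let $Y$ be the supremum of $\sum_{P\in\Sc}d_P^pw(P)$ over all sparse $\Sc\subset\Ds_0$. By Lemma \ref{lem:overlap}, $Y\lesssim\|f\|_{L^\infty}^pW\tau(P_0)<\infty$. By Lemma \ref{lem:marc}, every admissible sequence on a sparse collection satisfies
\begin{equation}\label{loop}
\sum_Pc_P^p\,\tau(P)\lesssim\Ic+Y.
\end{equation}
So it suffices to prove that $Y\lesssim W\Ic$.

Let $\Sc\subset\Ds_0$ be sparse, of one colour, and with all $d_P>0$. Let $0<\eps<1$. In a class $\Sc_{k,j}$, the triple of a cube of rank at least $2$ lies in the triple $3R$ of a cube of rank exactly $2$. We apply Lemma \ref{lem:local} in each such $3R$, with $2^{-j}\eps$ in place of $\eps$, and we use \eqref{rank} for $i=0,1,2$. This yields
\[
\sum_{P\in\Sc_{k,j}}w(P)\lesssim\Big(W+j+\log\frac1\eps\Big)w(O_{k+j})+2^{-j}\eps\sum_{R\in\Sc_j\cap\Sc_{k,j}}\tau(R).
\]
Multiply by $2^{kp}$ and sum over $k$. We have $\sum_k2^{kp}w(O_{k+j})\lesssim2^{-jp}\Ic$, and $\sum_{R\in\Sc_j}d_R^p\tau(R)\lesssim\Ic+Y$ by Lemma \ref{lem:pack} iii) and \eqref{loop}. Summing over $j$ and over the colours, and taking the supremum over $\Sc$, we obtain
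\[
Y\le C\Big(W+\log\frac1\eps\Big)\Ic+C\eps\,(\Ic+Y),\qquad C=C(n,p,q)\ge1.
\]
We choose $\eps=1/(2C)$ and absorb the finite term $Y/2$.
\end{proof}

\section{Sparse domination with reduced averages}\label{sec:dom}

In this section $T$ is sublinear and satisfies \eqref{size} and \eqref{form} for some $1\le s\le2$. No weight is involved, and the implicit constants depend only on $n$.

\begin{theorem}\label{thm:dom}
There are a sparse collection $\Sc\subset\Ds_0$ and functions $a_P\ge0$, supported in $P$ and with $\langle a_P\rangle_{s',P}\le1$, such that almost everywhere
\[
Tf\lesssim A\Big(Mf+\sum_{P\in\Sc}d_P1_P+\sum_{P\in\Sc}\widetilde d_P\,a_P\Big).
\]
\end{theorem}

The proof uses the maximal operator
\[
\Ms h(x)=\sup_{x\in Q\in\Ds}\big\langle T(h1_{(3Q)^c})\big\rangle_{s',Q}.
\]
For $T=T_\Omega$, the weak type bound for $\Ms$ is due to Lerner \cite{Le19}. We derive it from \eqref{form}, so that it applies to $T_\Omega^*$ as well.

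\begin{lemma}\label{lem:weak}
For $h\in L^\infty_c$ and $\lambda>0$, we have $|\{Th>\lambda\}|+|\{\Ms h>\lambda\}|\lesssim A\|h\|_{L^1}/\lambda$.
\end{lemma}

\begin{proof}
We may take $A=1$. By the weak type of $M$, it is enough to estimate the parts of the two sets that lie in $F=\{Mh\le\lambda\}$. Suppose that $U$ is a bounded set and that $u,g\in L_c^\infty$, $g\ge0$, satisfy
\begin{equation}\label{test}
\lambda|U|\le2\int Tu\cdot g,\qquad\langle|u|\rangle_R\langle g\rangle_{s,R}\lesssim\min\{Mh,\lambda\}\,(M1_U)^{1/2}\ \text{ on every cube }R.
\end{equation}
Apply \eqref{form} and integrate the second condition over the disjoint sets $E_R$. The weak $(1,1)$ and strong $(\frac32,\frac32)$ bounds for $M$ give
\[
\lambda|U|\lesssim\|\min\{Mh,\lambda\}\|_{L^{3/2}}\|(M1_U)^{1/2}\|_{L^3}\lesssim\lambda^{1/3}\|h\|_{L^1}^{2/3}|U|^{1/3}.
\]
So \eqref{test} implies that $|U|\lesssim\|h\|_{L^1}/\lambda$.

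If $U$ is a bounded subset of $F\cap\{Th>\lambda\}$, then \eqref{test} holds with $u=h$ and $g=1_U$, because $s\le2$ and $\langle|h|\rangle_R\le\lambda$ whenever $R$ meets $U$. This proves the bound for $T$.

The set $F\cap\{\Ms h>\lambda\}$ is covered by dyadic cubes $Q$ that meet $F$ and satisfy $\langle T(h1_{(3Q)^c})\rangle_{s',Q}>\lambda$. By the Vitali covering lemma, it suffices to bound the measure of $U=Q_1\cup\dots\cup Q_N$, where the $Q_i$ are such cubes and their triples are disjoint. Choose bounded $g_i\ge0$, supported in $Q_i$, with $\langle g_i\rangle_{s,Q_i}=1$ and $\int T(h1_{(3Q_i)^c})g_i\ge\lambda|Q_i|$. For $\sigma\in\{-1,1\}^N$ put
\[
u_\sigma=h\Big(1-\sum_i\sigma_i1_{3Q_i}\Big),\qquad g_\sigma=\sum_{i:\,\sigma_i=1}g_i.
\]
The average of $u_\sigma$ over those $\sigma$ with $\sigma_i=1$ is $h1_{(3Q_i)^c}$. By sublinearity,
\[
\lambda|U|\le\sum_i2^{1-N}\sum_{\sigma:\,\sigma_i=1}\int Tu_\sigma\cdot g_i=2\cdot2^{-N}\sum_\sigma\int Tu_\sigma\cdot g_\sigma.
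\]
So the first condition in \eqref{test} holds for some pair $(u_\sigma,g_\sigma)$.

To check the second, let $R$ be a cube with $\langle|u_\sigma|\rangle_R\langle g_\sigma\rangle_{s,R}\ne0$. Suppose that $\sigma_i=1$ and that $Q_i$ meets $R$. Since $u_\sigma$ vanishes on $3Q_i$, we have $R\not\subset3Q_i$. Hence $\ell(R)\ge\ell(Q_i)$ and $Q_i\subset3R$. It follows that $\langle g_\sigma\rangle_{s,R}^s\le|U\cap3R|/|R|\lesssim M1_U$ on $R$. It also follows that $3R$ meets $F$, so that $\langle|u_\sigma|\rangle_R\lesssim\langle|h|\rangle_{3R}\le\min\{Mh,\lambda\}$ on $R$. As $s\le2$, this proves \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
Outside $P_0$ we have $Tf\lesssim A\,Mf$ by \eqref{size} and \eqref{outside}. Fix $P\in\Ds_0$, and put $h=f1_{3P\setminus B_P}$ and $\lambda=C_nA\widetilde d_P$. If $C_n$ is large, Lemma \ref{lem:weak} shows that the set
\[
E=P\cap\big(3B_P\cup\{Th>\lambda\}\cup\{\Ms h>\lambda\}\big)
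\]
has measure at most $2^{-n-2}|P|$. This is also true if $\lambda=0$, since then $h=0$. Let $P_i$ be the cubes given by the stopping construction, and define
\[
a_P=\frac1\lambda\sum_i1_{P_i}\,T(h1_{(3P_i)^c}),
\]
with $a_P=0$ if $\lambda=0$. Each $P_i$ contains a point at which $\Ms h\le\lambda$, so $\langle a_P\rangle_{s',P}\le1$.

Almost every point of $P\setminus\bigcup_iP_i$ lies outside $E$. At such points $T(f1_{3P})\le Th+T(f1_{B_P})\lesssim Ad_P$, by \eqref{size} and $\ell(B_P)\approx\ell(P)$. On $P_i$ we write
\[
T(f1_{3P})\le T(f1_{3P_i})+\lambda a_P+T(f1_{B_P\setminus3P_i}).
\]
Since $P_i$ contains a point outside $3B_P$,
\[
\dist(P_i,B_P\setminus3P_i)\ge\max\{\ell(P_i),\ \ell(B_P)-\ell(P_i)\}\ge\tfrac12\ell(B_P).
\]
By \eqref{size} again, $T(f1_{B_P\setminus3P_i})\lesssim Ad_P$ on $P_i$. We have shown that almost everywhere
\[
1_PT(f1_{3P})\le CA\big(d_P1_P+\widetilde d_Pa_P\big)+\sum_i1_{P_i}T(f1_{3P_i}).
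\]
The theorem follows by iteration from $P=P_0$.
\end{proof}

\section{Proof of part I) of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:I}

Here $1<p=q$. We first convert Proposition \ref{prop:core} into a norm estimate.

\begin{lemma}\label{lem:norm}
Let $\Sc\subset\Ds_0$ be sparse and let $(c_P)_{P\in\Sc}$ be admissible. Let $a_P\ge0$ be supported in $P$, with $\langle a_P\rangle_{2pr,P}\lesssim1$. Then
\[
\Big\|\sum_{P\in\Sc}c_Pa_P\Big\|_{L^p(w)}\lesssim W\|Mf\|_{L^p(w)}.
\]
\end{lemma}

\begin{proof}
Let $N_P=\sum_{R\in\Sc,\,R\subset P}1_R$. For almost every $x$, the numbers $N_P(x)$ with $x\in P\in\Sc$ are distinct positive integers. Since $\sum_{i\ge1}(1+i/r)^{-p'}\lesssim r$, H\"older's inequality gives
\[
\Big(\sum_Pc_Pa_P\Big)^p\lesssim r^{p-1}\sum_Pc_P^p\,a_P^p\,(1+N_P/r)^p.
\]
By Lemma \ref{lem:overlap}, $\langle N_P\rangle_{2pr,P}\lesssim r$. So \eqref{RH} and the Cauchy--Schwarz inequality show that
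\[
\int_Pa_P^p(1+N_P/r)^pw\lesssim\langle a_P\rangle_{2pr,P}^p\langle1+N_P/r\rangle_{2pr,P}^p\,\tau(P)\lesssim\tau(P).
\]
By Proposition \ref{prop:core}, the $p$th power of the norm is $\lesssim r^{p-1}W\Ic\approx W^p\Ic$.
\end{proof}

Now let $T$ be as in Theorem \ref{thm:general}, and apply Theorem \ref{thm:dom}. Since $s'\ge2pr$, Lemmas \ref{lem:pack} ii) and \ref{lem:norm} give
\[
\Big\|\sum_{P\in\Sc}\widetilde d_Pa_P\Big\|_{L^p(w)}\lesssim W\|Mf\|_{L^p(w)}.
\]

It remains to prove the same bound for $\sum_{P\in\Sc}d_P1_P$. We may assume that $\Sc$ has one colour and that all $d_P>0$. For $P\in\Sc_{k,j}$ let
\[
b_P=\frac1r\sum_{R\in\Sc_{k,j},\ R\subset P}1_R,
\]
so that $\langle b_P\rangle_{2pr,P}\lesssim1$ by Lemma \ref{lem:overlap}. For almost every $x$, at most two of the cubes $P\in\Sc_{k,j}$ containing $x$ have rank less than $2$, and at most $2^{j/2}r$ of them have $b_P(x)\le2^{j/2}$. All cubes of $\Sc_{k,j}$ lie in $O_{k+j}$. Therefore
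\[
\sum_{P\in\Sc}d_P1_P\le\sum_{j\ge0}\sum_{k\in\Z}2^{k+1}(2+2^{j/2}r)1_{O_{k+j}}+\sum_{j\ge0}2^{-j/2}\sum_{P\in\Sc_j}d_Pb_P.
\]
The first term is $\lesssim r\,Mf$, because $\sum_k2^k1_{O_{k+j}}\lesssim2^{-j}Mf$. In the second term, each inner sum has $L^p(w)$ norm $\lesssim W\|Mf\|_{L^p(w)}$, by Lemmas \ref{lem:pack} iii) and \ref{lem:norm}. This proves part I) of Theorem \ref{thm:general}.

For $T_\Omega$ and $T_\Omega^*$, choose $s$ with $s'=\kappa W$. By Theorem \ref{thm:known}, both \eqref{size} and \eqref{form} hold with $A\lesssim W\|\Omega\|_{L^\infty}$. Part I) of Theorem \ref{thm:main} follows. \qed

\section{Proof of part II) of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:II}

Here $0<p\le1<q$. To avoid a factor $W^{1/p}$, we integrate $Tf$ against $(Mf)^{p-1}w$, a device familiar from extrapolation arguments. On $P$ we have $Mf\ge d_P\ge\widetilde d_P$, and hence $\widetilde d_P(Mf)^{p-1}\le d_P(Mf)^{p-1}\le d_P^p$. Also $\int(1_P+a_P)w\lesssim\tau(P)$ by \eqref{RH}, since $s'\ge r$. Thus Theorem \ref{thm:dom}, Lemma \ref{lem:pack} i) and Proposition \ref{prop:core} give
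\[
\int_{\R^n}Tf\,(Mf)^{p-1}w\lesssim A\Big(\Ic+\sum_{P\in\Sc}d_P^p\,\tau(P)\Big)\lesssim AW\Ic.
\]
By H\"older's inequality,
\[
\int_{\R^n}(Tf)^pw\le\Big(\int_{\R^n}Tf\,(Mf)^{p-1}w\Big)^p\,\Ic^{1-p}\lesssim(AW)^p\,\Ic.
\]
This is part II) of Theorem \ref{thm:general}. Part II) of Theorem \ref{thm:main} follows by taking $s'=\kappa W$ as before. \qed

\section{Counterexamples}\label{sec:ex}

The sufficiency statements in Theorem \ref{thm:optimal} follow from Theorem \ref{thm:main}, since $C_q\subset C_p$ for $q\ge p$. We now prove the necessity statements and then discuss the power of the characteristic.

\subsection{The range of exponents}
We prove Theorem \ref{thm:optimal} a). Suppose first that $p>1$ and $q<p$, and choose $u$ with $\max\{1,q\}<u<p$. There is a weight $w\in C_u\setminus C_p$; see \cite{KM}, and \cite[Section 9]{CLRT} for all dimensions. Then $w\in C_q$, and by Sawyer's necessity theorem \cite{Sa}, \eqref{CF} fails for one of the Riesz transforms.

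In the remaining case $p,q\le1$. As $C_1\subset C_q$, it suffices to find $w\in C_1$ for which \eqref{CF} fails for the first Riesz transform $R_1$. Put
\[
\gamma=p/3,\qquad w_0(x)=(1+|x|)^{-n(1-\gamma)},\qquad Q_0=[0,1)^n.
\]
For $N\ge1$, the set $F_N=\{x\in Q_0:|R_11_{Q_0}(x)|>N\}$ has positive measure. Let $\beta_N\in(0,1)$, to be chosen below. Divide $Q_0$ into $L_N^n$ congruent cells, and take in each cell the concentric cube of relative volume $\beta_N$. Let $G_N$ be the union of these small cubes, and let $E_N\subset G_N$ be the union of the rescaled copies of $F_N$ in them. The measure $|E_N|=\beta_N|F_N|$ does not depend on $L_N$, so we can require that $\log L_N\ge|E_N|^{\gamma-1}$. Define
\[
v_N=|E_N|^{\gamma-1}1_{E_N},\qquad w=w_0+\sum_{N\ge1}2^{-N}v_N,\qquad m_N=2^{-N}\int v_N=2^{-N}(\beta_N|F_N|)^\gamma.
\]

We claim that
\[
\langle v_N\rangle_{1/(1-\gamma),Q}\lesssim\frac1{|Q|}\int_{\R^n}M1_Q\,w_0
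\]
for all $N$ and $Q$. We may assume that $Q$ meets $Q_0$. If $\ell(Q)\ge1/L_N$, then $|E_N\cap Q|\lesssim|E_N|\min\{1,|Q|\}$, so the left side is $\lesssim\min\{1,|Q|^{\gamma-1}\}\lesssim\langle w_0\rangle_Q$. If $\ell(Q)<1/L_N$, then by \eqref{M1} the right side is $\gtrsim\log L_N\ge\|v_N\|_{L^\infty}$. This proves the claim. Together with H\"older's inequality and $w_0\in A_\infty$, it shows that $w\in C_1$.

Let $|f|=1_{G_N}$. Then $(Mf)^p\le(Mf)^{2\gamma}\le1$. Kolmogorov's inequality on $3Q_0$, and the bound $Mf(x)\lesssim\beta_N|x|^{-n}$ elsewhere, give $\int(Mf)^pw_0\lesssim\beta_N^{2\gamma}$. The functions $v_1,\dots,v_{N-1}$ are bounded by a multiple of $w_0$, so
\[
\int_{\R^n}(Mf)^pw\le D_N\beta_N^{2\gamma}+\sum_{i\ge N}m_i,
\]
where $D_N$ is determined by the first $N-1$ steps. We choose $\beta_N$ inductively, so small that $D_N\beta_N^{2\gamma}\le m_N$ and, for $N\ge2$, $m_N\le m_{N-1}/2$. Then $\int(Mf)^pw\le3m_N$.

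Finally, give $f$ independent random signs on the small cubes of $G_N$. At almost every point of $E_N$ we have $|R_1f|>N$ with probability at least $\frac12$, as one sees by flipping the sign of the cube containing the point. Hence $\int|R_1f|^pw\ge\frac12N^pm_N$ for some choice of signs, and \eqref{CF} fails. \qed

\subsection{Unbounded kernels}
We prove Theorem \ref{thm:optimal} b). Let $1<p=q$, suppose that $\Omega\notin L^\infty$, and put $K_\Omega(x)=\Omega(x/|x|)|x|^{-n}$. For each $m\ge1$, the Lebesgue differentiation theorem provides a cube $Q_m\subset\{1<|x|<2\}$ with $\ell(Q_m)\le1$ and $\langle|K_\Omega|\rangle_{Q_m}\ge2^m$. Split the positive integers into consecutive finite blocks $J_1,J_2,\dots$ with $\#J_m\ge\max\{|Q_m|^{-p},1/(p-1)\}$. For $k\in J_m$, set $m(k)=m$ and
\[
E_k=\{2^kx:x\in Q_m\},\qquad u_k=\frac{2^{-m}}{\#J_m},\qquad h_k=\frac{2^{knp}u_k}{|E_k|}\le2^{-m}|E_k|^{p-1}.
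\]
The cubes $E_k$ are disjoint, and the weight $w=\sum_kh_k1_{E_k}$ satisfies
\begin{equation}\label{blowup}
\int_{\R^n}|x|^{-np}w\le\sum_ku_k=1,\qquad\int_{\R^n}|K_\Omega|^pw\ge\sum_m2^{m(p-1)}=\infty.
\end{equation}

We claim that $h_k|Q|\lesssim\tau(Q)$ whenever a cube $Q$ meets $E_k$. This gives \eqref{Cp} with $\eps=1$, so that $w\in C_p$. If $\ell(Q)\le\ell(E_k)$, the claim follows from $|3Q\cap E_k|\ge|Q|$. Otherwise, let $l\ge k$ be the least integer with $2^l\ge\ell(Q)$. Then $|Q|\gtrsim2^{l-k}|E_k|$, and $m(l)\le m(k)+1+(p-1)(l-k)$ by the length of the blocks. For $i\ge l$ we have $M1_Q\gtrsim2^{-in}|Q|$ on $E_i$. Therefore
\[
\tau(Q)\gtrsim|Q|^p\sum_{i\ge l}u_i\ge|Q|^p\,2^{-m(l)}\gtrsim|Q|\,|E_k|^{p-1}2^{-m(k)}\ge h_k|Q|.
\]

Let $f_t$ be the $L^1$-normalized indicator of the ball $B(0,t)$, $t<\frac12$. On the support of $w$ we have $Mf_t(x)\lesssim|x|^{-n}$, and $T_\Omega f_t\to K_\Omega$ almost everywhere as $t\to0$. By \eqref{blowup} and Fatou's lemma, $\|Mf_t\|_{L^p(w)}$ stays bounded while $\|T_\Omega f_t\|_{L^p(w)}\to\infty$. \qed

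\subsection{The power of the characteristic}
Recall that $[w]_{C_q}\le[w]_{A_1}:=\|Mw/w\|_{L^\infty}$. The standard example $w=|x|^{\eps-n}$, $f=1_{[0,1]^n}$, with $\eps$ small, has $[w]_{A_1}\lesssim1/\eps$ and $\|Mf\|_{L^p(w)}\approx\eps^{-1/p}$. Near the origin in the negative orthant we have $|R_1f(x)|\gtrsim\log(1/|x|)$, so $\|R_1f\|_{L^p(w)}\gtrsim\eps^{-1-1/p}$. Thus the linear growth in Corollary \ref{cor:CZ} is sharp, and the power in Theorem \ref{thm:main} cannot be less than $1$.

The next example shows that a power below $2$ does not follow from the two properties of $T_\Omega$ that we have used.

\begin{proposition}
Let $n=1$, $0<p<\infty$ and $1<q<\infty$. For every integer $N\ge2+2/p$ there are a sublinear operator $T$, satisfying \eqref{size} and \eqref{form} with $A=s'$ for all $1<s\le2$, and a weight $w$ with $[w]_{C_q}\lesssim N$, such that $f=1_{[0,1)}$ satisfies
\[
0<N^2\|Mf\|_{L^p(w)}\lesssim\|Tf\|_{L^p(w)}<\infty.
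\]
\end{proposition}

\begin{proof}
Write $x_1,x_2,\dots$ for the binary digits of $x\in[0,1)$. Let $\Rc$ consist of the dyadic intervals in $[0,1)$ of length $2^{-j}$, $0\le j<N^2$, on which $x_{iN}=0$ whenever $1\le iN\le j$. Sorting by $j$ modulo $N$ splits $\Rc$ into $N$ sparse collections. Put
\[
E=\{x\in[0,1):x_i=0\text{ for }N^2<i\le N^2+N\},\qquad Th=1_E\sum_{R\in\Rc}\langle|h|\rangle_R1_R.
\]
Summing a geometric series gives \eqref{size} with constant $2\le s'$. Since $|E\cap R|=2^{-N}|R|$, we have $\int_{E\cap R}g\le2^{-N/s'}\langle g\rangle_{s,R}|R|$. So \eqref{form} holds with constant $N2^{-N/s'}\le s'$.

On $F=E\cap\{x_N=x_{2N}=\dots=x_{N^2}=0\}$ we have $Tf=N^2$. The set $F$ is a union of dyadic intervals of length $2^{-N^2-N}$. Let $F'$ be the union of their initial segments of relative length $2^{-N}$, so that $|F'|=2^{-3N}$, and let $w=(M1_{F'})^{1-1/N}$. By the Coifman--Rochberg theorem \cite{CR}, $[w]_{A_1}\lesssim N$. Integrating over each interval of $F$ gives $w(F)\ge\int_FM1_{F'}\gtrsim N|F'|$. On the other hand, Kolmogorov's inequality on $[-1,2]$, and the bound $M1_{F'}(x)\lesssim|F'|/|x|$ elsewhere, give
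\[
\int_\R(Mf)^pw\lesssim N|F'|^{1-1/N}=8N|F'|\lesssim w(F)\le N^{-2p}\int_\R(Tf)^pw.\qedhere
\]
\end{proof}

This operator is not a homogeneous singular integral, so the $C_p$ version of the conjecture in \cite{LPRR} remains open.

\begin{openproblem}
Let $n\ge2$ and $1<p<\infty$. Does part {\rm I)} of Theorem \ref{thm:main} hold with $1+[w]_{C_p}$ in place of its square?
\end{openproblem}

\end{document}
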